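\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\PL{\mathcal P}
\newcommand\LL{\mathcal L}
\newcommand\AL{\mathcal A}
\newcommand\Cl{\mathbf C}
\newcommand\Rl{\mathbf R}
\newcommand\Tl{\mathbf T}
\newcommand\kk{\mathfrak k}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\bx{\mathbin{\square}}
\DeclareMathOperator\tr{tr}

\begin{document}
\title{Covariant Symbols and Dixmier Trace on Symmetric Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Upmeier and Wang on sub-Toeplitz operators over a bounded symmetric domain: the structure theorem for polynomial symbols, the Macaev class estimate for commutators, and the Dixmier trace formula. The last two are obtained for all smooth symbols on the Shilov boundary.
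\end{abstract}

\maketitle

\section{Introduction}
On the unit ball, and on strictly pseudo-convex domains in general, the Dixmier trace of a product of Toeplitz commutators is a boundary integral \cite{EGZ,EZ}. On a {\bf bounded symmetric domain} of higher rank such commutators need not be compact. Upmeier and Wang \cite{UW} recovered a trace formula by compressing to the part of the Hardy space given by partitions of length $1$. For polynomials $f$ in $z,\bar z$ they proved that the compression $S_f$ has a two-term expansion in the coordinate operators, that commutators lie in a Macaev class $\LL^{n,\infty}$, and that a product of $n$ commutators has an explicit Dixmier trace \cite[Theorems 4.1, 5.2 and 5.11]{UW}. Their proof, the only one we know of, uses the Pieri rule, a nested induction involving partitions of all lengths, the structure of the Toeplitz $C^*$-algebra and, through \cite{EZ}, the Boutet de Monvel--Guillemin calculus. Macaev estimates for the coordinate operators of general homogeneous quotient modules have since been obtained by Bruce and Dor-On and by Ding, Fang and Tang; see \cite[Section 1.2]{DFT}. These do not cover $S_f$, because in higher rank $S_{\bar pq}-S_p^*S_q$ need not be compact.

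In this paper all three theorems are derived from two elementary estimates. The first is a spectral gap, read off from the Casimir operator. It shows that the {\bf covariant symbol} controls both norms and products of operators. The second is Laplace's method on the Shilov boundary, which gives the covariant symbol of $S_f$. The trace is then found by Schur's lemma. We use no partitions of length $>1$, no $C^*$-algebras, no microlocal analysis and no result of \cite{UW}. Since the estimates involve only finitely many derivatives of $f$, the commutator theorem and the trace formula hold for all {\bf smooth symbols}, an extension left open in \cite{UW}.

Covariant symbols are due to Berezin \cite{B}. The first-order product formula is a form of his correspondence principle, known for flag manifolds from \cite{CGR,K}. The asymptotic comparison of operators with their symbols on such manifolds is studied in \cite{La,R}; see also \cite{BGN}. Our Casimir computation is the one behind Freudenthal's multiplicity formula. Peaking functions are used to reach boundary faces in \cite{U2,MU}, and the use of unitary invariance to evaluate a Dixmier trace follows \cite{C1,EGZ}. What we add is the observation that the spectral gap reduces the theorems of \cite{UW} to a single scalar integral.

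\section{Symmetric domains and coherent states}
Let $D$ be an irreducible bounded symmetric domain of rank $r$, dimension $d$ and characteristic multiplicities $a,b$ (with $a=2$ if $r=1$). Put
$$n:=1+a(r-1)+b.$$
We regard $D$ as the unit ball of a hermitian Jordan triple $Z$, and write $(u\bx v^*)z=\{uv^*z\}$. Let $K$ be the identity component of $Aut(Z)$. It contains the circle group $\Tl$ and the maps $\exp(i\,u\bx u^*)$. The $K$-invariant inner product $(z|u)$ is linear in $z$, and minimal tripotents have norm $1$. We need the following standard facts \cite{L}.
\begin{itemize}
\item The adjoint of $u\bx v^*$ is $v\bx u^*$. For a tripotent $c=\{cc^*c\}$, the space $Z$ is the sum of the eigenspaces $Z_c^2,Z_c^1,Z_c^0$ of $c\bx c^*$ for the eigenvalues $1,\frac12,0$.
\item $K$ is transitive on the set $S$ of maximal tripotents, which is the {\bf Shilov boundary}, and on the set $S_1$ of minimal tripotents. For $c\in S_1$ we have $Z^2_c=\Cl c$, $\dim Z^1_c=n-1$ and $T_cS_1=i\Rl c\oplus Z_c^1$.
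\item For $c\in S_1$ let $S_c$ be the set of maximal tripotents of $Z_c^0$ (so $S_c=\{0\}$ if $r=1$). The stabilizer of $c$ is transitive on $S_c$, and $S\cap(\Cl c\oplus Z_c^0)=\Tl c+S_c$.
\end{itemize}
Functions on $K,S,S_1,S_c$ are integrated against the invariant probability measures. The inner product $\ip xy$ of $L^2(S)$ is linear in $y$. The letters $C,N$ denote constants depending only on $D$, which may change from line to line.

The group $K$ acts on functions by $kf=f\circ k^{-1}$, and its complexified Lie algebra $\kk_\Cl$ acts by complex vector fields. Put $w_u(z):=(z|u)$. The unit vectors
$$e_m^c:=w_c^m/\|w_c^m\|\in L^2(S)\qquad(c\in S_1,\ m\ge0)$$
are the {\bf coherent states}. They satisfy $ke_m^c=e_m^{kc}$, and for fixed $m$ they span the space $\PL_m$ belonging to the partition $(m,0,\ldots,0)$. For a suitable maximal torus and positive system, $\PL_1$ is irreducible with highest weight vector $w_c$, of weight $\lambda$, say \cite{U3}. Hence $\PL_m$ is irreducible with highest weight vector $e_m^c$, of weight $m\lambda$. By Schur's lemma there is an equivariant isometry
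\begin{equation}\label{tensor}
\PL_m\to\PL_1^{\otimes m},\qquad e_m^c\mapsto(e_1^c)^{\otimes m}.
\end{equation}

Fix $c\in S_1$ and write $e_m=e_m^c$. Choose an invariant inner product on $\kk$, and denote the induced product of weights by a dot. For the positive roots $\alpha$ choose root vectors $E_\alpha$ such that $[E_\alpha,E_\alpha^*]$ acts on vectors of weight $\nu$ as $\nu\cdot\alpha$. At any other point $kc$ we use the conjugates of these data under $k$. All estimates below are therefore uniform in $c$.

\begin{lemma}\label{gap}
For $m\ge1$ and $x\in\PL_m$ we have
$$\|x-\ip{e_m}x\,e_m\|\le\frac C{\sqrt m}\sum_{\alpha>0}\|E_\alpha x\|.$$
\end{lemma}
\begin{proof}
Let $\Omega=\sum_{\alpha>0}E_\alpha^*E_\alpha$ and let $\delta$ be half the sum of the positive roots. On vectors of weight $\nu$ the Casimir operator equals $|\nu|^2+2\nu\cdot\delta+2\Omega$. It is a scalar on $\PL_m$, and $\Omega e_m=0$. By \eqref{tensor} each weight of $\PL_m$ is a sum $\nu=\nu_1+\cdots+\nu_m$ of weights of $\PL_1$. On its weight space we obtain
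$$2\Omega=|m\lambda|^2-|\nu|^2+2(m\lambda-\nu)\cdot\delta
=\sum_{l,t}\big(|\lambda|^2-\nu_l\cdot\nu_t\big)+2\sum_t(\lambda-\nu_t)\cdot\delta.$$
All terms are non-negative, since $|\nu_t|\le|\lambda|$ and $\lambda-\nu_t$ is a sum of positive roots. If $\nu_t\ne\lambda$, then $|\lambda|^2-\lambda\cdot\nu_t$ and $(\lambda-\nu_t)\cdot\delta$ are strictly positive. As $\PL_1$ has finitely many weights, they exceed a fixed $\epsilon>0$. If $\nu\ne m\lambda$, the number $h$ of indices with $\nu_t\ne\lambda$ satisfies $1\le h\le m$, and so
$$\Omega\ge\epsilon h(m-h)+\epsilon h\ge\epsilon m.$$
Thus $\sum\|E_\alpha x\|^2=\ip x{\Omega x}\ge\epsilon m\|x-\ip{e_m}x\,e_m\|^2$.
\end{proof}

The vectors $e_m$ and $E_\alpha^*e_m$ have distinct weights, and $\|E_\alpha^*e_m\|^2=m\,\lambda\cdot\alpha$. Put
$$\Phi:=\{\alpha>0:\lambda\cdot\alpha>0\},\qquad L_\alpha:=E_\alpha/\sqrt{\lambda\cdot\alpha}\quad(\alpha\in\Phi).$$
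Then $e_m$ and the vectors $L_\alpha^*e_m/\sqrt m$ form an orthonormal system.

\begin{lemma}\label{two}
Put $|x|':=\sum_{\alpha>0}\|E_\alpha x\|+\sum_{\alpha,\beta>0}\|E_\beta E_\alpha x\|$. For $m\ge1$ and $x,y\in\PL_m$ we have
$$\Big|\ip xy-\ip x{e_m}\ip{e_m}y-\frac1m\sum_{\alpha\in\Phi}\ip{L_\alpha x}{e_m}\ip{e_m}{L_\alpha y}\Big|\le\frac C{m^2}|x|'\,|y|'.$$
\end{lemma}
\begin{proof}
The left side is $|\ip{\tilde x}{\tilde y}|$, where
$$\tilde x=x-\ip{e_m}x\,e_m-\frac1m\sum_{\tau\in\Phi}\ip{e_m}{L_\tau x}L_\tau^*e_m$$
is the component of $x$ orthogonal to the system above. Both $\tilde x$ and all $E_\alpha\tilde x$ are orthogonal to $e_m$. Two applications of Lemma \ref{gap} give $\|\tilde x\|\le\frac Cm\sum\|E_\beta E_\alpha\tilde x\|$. By \eqref{tensor}, the vector $E_\beta E_\alpha L_\tau^*e_m=[E_\beta,[E_\alpha,L_\tau^*]]e_m$ has norm at most $Cm$. Hence $\|\tilde x\|\le\frac Cm|x|'$, and likewise for $y$.
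\end{proof}

The $L_\alpha$ have a geometric meaning. Define $v_\alpha\in Z$ by $L_\alpha^*w_c=w_{v_\alpha}$. Together with $w_c$, these functions span $\kk_\Cl w_c=\{w_u:u\in\Cl c\oplus Z_c^1\}$. So $(v_\alpha)_{\alpha\in\Phi}$ is an orthonormal basis of $Z_c^1$. Let $\partial_\alpha,\bar\partial_\alpha$ be the Wirtinger derivatives in the direction $v_\alpha$; at $c$ they are tangent to $S_1$. Every $p\in\PL_1$ satisfies $p(u)=\ip{w_u}p/\|w_c\|^2$. Therefore $(L_\alpha p)(c)=p(v_\alpha)$ and $(L_\alpha\bar p)(c)=-\overline{(L_\alpha^*p)(c)}=0$. A complex tangent vector is determined by its values on all $p$ and $\bar p$, so
\begin{equation}\label{CR}
(L_\alpha\phi)(c)=\partial_\alpha\phi(c)\qquad\forall\,\phi\in C^\infty(S_1).
\end{equation}

Our second tool is {\bf Laplace's method}, in the following form. Let $M$ be a compact Riemannian manifold and $q:M\to[0,1]$ a smooth function. Suppose that $F=q^{-1}(1)$ is a non-empty submanifold of codimension $2\kappa$, and that the quadratic Taylor term $Q$ of $1-q$ is positive definite on the normal spaces of $F$. Then for smooth $u$ and $m\ge1$
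\begin{equation}\label{laplace}
\Big|m^\kappa\int_Mu\,q^m\,d\mathrm{vol}-\ell_0(u)-\frac{\ell_1(u)}m\Big|\le\frac{\mathrm{const}}{m^2}\|u\|_{C^4},
\end{equation}
where $\ell_0(u)=\pi^\kappa\int_Fu\,(\det Q)^{-1/2}d\mathrm{vol}_F$ and $\ell_1$ is a distribution of order $\le2$. Indeed, the contribution away from $F$ is exponentially small. Near $F$ the Morse--Bott lemma gives coordinates $(t,y)$ with $q=e^{-|y|^2}$. One expands the amplitude to third order in $y$, and the odd terms integrate to zero.

\begin{lemma}\label{peak}
The expansion \eqref{laplace} applies to $M=S$ and $q=|w_c|^2$, with $F=\Tl c+S_c$.
\end{lemma}
\begin{proof}
Let $s^1$ be the component of $s\in S$ in $Z_c^1$. Since $s\bx s^*\le1$,
$$1\ge(\{ss^*c\}|c)=(s|\{cc^*s\})=q(s)+\tfrac12\|s^1\|^2.$$
Thus $q(s)=1$ forces $s^1=0$, that is, $s\in\Tl c+S_c$. The converse is clear. So $F$ is the fixed point manifold in $S$ of the isometry $\exp(2\pi i\,c\bx c^*)$, and its normal spaces lie in the $(-1)$-eigenspace $Z_c^1$. The same inequality now gives $Q(v)\ge\frac12\|v\|^2$ for normal vectors $v$.
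\end{proof}

\section{Covariant symbols and sub-Toeplitz operators}
Let $P_m$ be the orthogonal projection of $L^2(S)$ onto $\PL_m$, and $P=\sum_mP_m$. On the {\bf sub-Hardy space} $H_1^2(S)=\mathrm{Ran}(P)$ consider the operator $\Lambda=\sum_mmP_m$ and the {\bf sub-Toeplitz operators}
$$S_f:=PfP\qquad(f\in C^\infty(S)).$$
A bounded operator $T$ on $H^2_1(S)$ is {\bf smooth} if $k\mapsto kTk^{-1}$ is smooth in norm. Fix a basis of $\kk$. Let $\|T\|_N$ be the largest norm of a commutator $[X_1,[\ldots,[X_l,T]]]$ with $0\le l\le N$ basis elements. For functions on $S$ or $S_1$ define the $C^N$-norm $\|f\|_N$ in the same way, using $\sup|X_1\cdots X_lf|$. Since $kS_fk^{-1}=S_{kf}$, the operator $S_f$ is smooth, with
$$[X,S_f]=S_{Xf},\qquad\|S_f\|_N\le\|f\|_N.$$

We say that $T$ has {\bf degree} $j$ if $T\PL_m\subset\PL_{m+j}$ for all $m$, where $\PL_m=0$ for $m<0$. The ranges of the operators $TP_m$ are then mutually orthogonal. A function has degree $j$ if $f(\theta s)=\theta^jf(s)$ for $\theta\in\Tl$. In that case $S_f$ and all $Xf$ have degree $j$, and
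\begin{equation}\label{absorb}
|j|\,\|f\|_N\le C\|f\|_{N+1}.
\end{equation}

For a smooth operator $T$ of degree $j$ and $m,m+j\ge0$, the {\bf covariant symbol} is the function
$$\sigma_m(T)(c):=\ip{e_{m+j}^c}{Te_m^c}$$
on $S_1$. The map $\sigma_m$ is $K$-equivariant, so $\sigma_m([X,T])=X\sigma_m(T)$. Since $E_\alpha Te_m=[E_\alpha,T]e_m$, Lemma \ref{gap} gives for $m>2|j|$
\begin{equation}\label{eigen}
\|Te_m-\sigma_m(T)(c)\,e_{m+j}\|\le\frac C{\sqrt m}\sum_{\alpha>0}\|[E_\alpha,T]e_m\|.
\end{equation}

\begin{proposition}\label{norm}
If $T$ is smooth of degree $j$ and $m>2|j|$, then
$$\|TP_m\|\le C\big(\|\sigma_m(T)\|_N+m^{-2}\|T\|_N\big).$$
\end{proposition}
\begin{proof}
Apply \eqref{eigen} to $T$, then to the commutators on its right side, and so on. After four steps we have
\begin{equation}\label{four}
\sup_c\|Te_m^c\|\le C\big(\|\sigma_m(T)\|_3+m^{-2}\|T\|_4\big).
\end{equation}
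Let $x\in\PL_m$ be a unit vector and put $G(k)=kTk^{-1}x$. By Schur's lemma, $\int_KkT^*Tk^{-1}dk$ is a scalar on $\PL_m$. Hence
$$\int_K\|G(k)\|^2dk=\int_{S_1}\|Te_m^c\|^2dc,$$
and \eqref{four} bounds the $L^2$-norm of $G$. The left-invariant derivatives of $G$ have the same form, with $T$ replaced by iterated commutators, so \eqref{four} bounds their $L^2$-norms too. The Sobolev inequality on $K$, applied to $\ip y{G}$ for unit vectors $y$, now bounds $\|G(1)\|=\|Tx\|$.
\end{proof}

For $f\in C^\infty(S)$, the value of the {\bf Poisson extension} at $c\in S_1$ is the mean
$$\hat f(c):=\int_{S_c}f(c+\zeta)\,d\zeta.$$
As $S_c$ is circular, $\hat f=f|_{S_1}$ for holomorphic and for anti-holomorphic polynomials $f$.

For functions $\phi_m$ on $S_1$ depending on $f$, the notation $\phi_m=O(m^{-t})$ will mean that for every $l$
$$\|\phi_m\|_l\le C_l\,m^{-t}\|f\|_{N_l},$$
with $C_l,N_l$ depending only on $l$ and $D$. If there are two symbols $f,g$, we use $\|f\|_{N_l}\|g\|_{N_l}$. When $\phi_m$ is continuous, equivariant and linear in each symbol, it is enough to check $l=0$, because $X\in\kk$ passes onto the symbols by the Leibniz rule.

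\begin{proposition}\label{symbol}
Let $f\in C^\infty(S)$ have degree $j$. There is a smooth function $f^{(1)}=O(1)$ on $S_1$, depending linearly and equivariantly on $f$, such that
$$\sigma_m(S_f)=\hat f+\frac{f^{(1)}}m+O(m^{-2})\qquad(m>2|j|).$$
\end{proposition}
\begin{proof}
Write $w=w_c$ and $J_m(u)=\int_Su|w|^{2m}ds$. Put $u=f\bar w^j$ if $j\ge0$, and $u=fw^{-j}$ if $j<0$. Then $\|u\|_4\le C(1+|j|)^4\|f\|_4$ and
$$\sigma_m(S_f)(c)=\frac{J_{\min(m,m+j)}(u)}{\sqrt{J_m(1)J_{m+j}(1)}}.$$
By Lemma \ref{peak} we may insert \eqref{laplace}, where $\ell_0(1)>0$. Expanding the powers of $1+j/m$, we obtain
$$\Big|\sigma_m(S_f)(c)-\frac{\ell_0(u)}{\ell_0(1)}-\frac{\ell(f)}m\Big|\le\frac C{m^2}(1+|j|)^2\|u\|_4,$$
where $\ell$ is linear and $|\ell(f)|\le C(1+|j|)\|u\|_4$. The powers of $|j|$ are absorbed by \eqref{absorb}.

On $F$ we have $u(s)=f(c+\zeta)$, with $\zeta=\overline{w(s)}s-c\in S_c$. The probability measure $\ell_0/\ell_0(1)$ is invariant under the stabilizer of $c$, so its image under $s\mapsto\zeta$ is $d\zeta$. Hence $\ell_0(u)/\ell_0(1)=\hat f(c)$. Replacing $f$ by $k^{-1}f$ gives the expansion at $kc$, with the coefficient $f^{(1)}(kc)=\ell(k^{-1}f)$, which is smooth in $k$.
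\end{proof}

For $\phi,\psi\in C^\infty(S_1)$ put
$$\Pi(\phi,\psi)(c):=\sum_{\alpha\in\Phi}\bar\partial_\alpha\phi(c)\,\partial_\alpha\psi(c).$$
The sum does not depend on the orthonormal basis of $Z_c^1$. Thus $\Pi$ is a $K$-equivariant bidifferential operator.

\begin{proposition}\label{product}
Let $f,g\in C^\infty(S)$ have degrees $j,j'$. For $m>2(|j|+|j'|)$ we have
$$\sigma_m(S_fS_g)=\hat f\hat g+\frac1m\Big(f^{(1)}\hat g+\hat fg^{(1)}+\Pi(\hat f,\hat g)\Big)+O(m^{-2}).$$
\end{proposition}
\begin{proof}
Put $m'=m+j'$, $\phi=\sigma_{m'}(S_f)$ and $\psi=\sigma_m(S_g)$. Then $\sigma_m(S_fS_g)(c)=\ip xy$ for the vectors $x=S_{\bar f}e_{m'+j}$ and $y=S_ge_m$ in $\PL_{m'}$. We have $E_\alpha y=S_{E_\alpha g}e_m$ and $E_\beta E_\alpha y=S_{E_\beta E_\alpha g}e_m$. With \eqref{CR} this yields
$$|y|'\le C\|g\|_2,\qquad\ip{e_{m'}}y=\psi(c),\qquad\ip{e_{m'}}{L_\alpha y}=\partial_\alpha\psi(c).$$
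The same holds for $x$, with $\bar f,\bar\phi$ in place of $g,\psi$. So Lemma \ref{two} gives
$$\sigma_m(S_fS_g)=\phi\psi+\frac1{m'}\Pi(\phi,\psi)+O(m^{-2}).$$
Now insert Proposition \ref{symbol}. We may replace $1/m'$ by $1/m$, in view of \eqref{absorb} and $|1/m'-1/m|\le2|j'|/m^2$.
\end{proof}

\section{First main theorem}
Let $\AL$ be the $*$-algebra generated by the operators $S_p$, for holomorphic polynomials $p$.

\begin{theorem}\label{first}
For every polynomial $f$ in $z,\bar z$ there exist $A_0,A_1\in\AL$ such that
$$S_f=A_0+A_1(\Lambda+1)^{-1}+B,\qquad B\Lambda^2\text{ bounded}.$$
\end{theorem}
This is the assertion $S_f\in\AL+\mathcal B_\Lambda$ of \cite[Theorem 4.1]{UW}. There $B$ must also belong to a $*$-algebra containing $P$, $(\Lambda+1)^{-1}$ and the Hardy space Toeplitz operators $T_p$. This is automatic, since $S_{\bar pq}=PT_p^*T_qP$.

\begin{proof}
We may assume that $f$ has a degree $j$. In this proof the implied constants may depend on all the polynomials involved.

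Let $\phi\in C^\infty(S_1)$ be $K$-finite of degree $j$. Polynomials in $z,\bar z$ are dense in $L^2(S_1)$ and are preserved by the isotypic projections, which have finite rank. Hence $\phi$ is the restriction of a polynomial. Write $\phi=\sum_t\bar p_tq_t$, with homogeneous holomorphic $p_t,q_t$ and $\deg q_t-\deg p_t=j$. By Proposition \ref{product}, the operator $A(\phi):=\sum_tS_{p_t}^*S_{q_t}\in\AL$ satisfies
$$\sigma_m(A(\phi))=\phi+\phi'/m+O(m^{-2}),$$
where $\phi'$ has degree $j$ and is $K$-finite, by equivariance.

For the same reason $\hat f$ and $f^{(1)}$ are $K$-finite of degree $j$. Take
$$A_0=A(\hat f),\qquad A_1=A\big(f^{(1)}-(\hat f)'\big).$$
Then $B=S_f-A_0-A_1(\Lambda+1)^{-1}$ is smooth of degree $j$, and $\sigma_m(B)=O(m^{-2})$ by Proposition \ref{symbol}. By Proposition \ref{norm}, the sequence $m^2\|BP_m\|$ is bounded. The operators $BP_m$ have orthogonal ranges, so $B\Lambda^2$ is bounded.
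\end{proof}

\section{Macaev class and Dixmier trace}
Let $\mu_1(T)\ge\mu_2(T)\ge\cdots$ be the singular values of a compact operator $T$. For $n>1$ the {\bf Macaev class} $\LL^{n,\infty}$ is defined by $\sup_ll^{1/n}\mu_l(T)<\infty$, and $\LL^{1,\infty}$ by at most logarithmic growth of the partial sums of the $\mu_l(T)$. A {\bf Dixmier trace} $\tr_\omega$ is a unitarily invariant linear functional on $\LL^{1,\infty}$ with the following properties \cite{C2}. It satisfies $|\tr_\omega T|\le\limsup_ll\mu_l(T)$, and for $T\ge0$ it equals $\lim_ll\mu_l(T)$ if this limit exists.

The {\bf contact form} on $S_1$ is the restriction of $\eta=\frac1{2i}(\partial-\bar\partial)(z|z)$. Write vectors in $T_cS_1$ as $iy_0c+\sum_{\alpha\in\Phi}(x_\alpha+iy_\alpha)v_\alpha$. Then at $c$
\begin{equation}\label{eta}
\eta=dy_0,\qquad d\eta=2\sum_{\alpha\in\Phi}dx_\alpha\wedge dy_\alpha.
\end{equation}
Orient $S_1$ by $\eta\wedge(d\eta)^{n-1}$ and put
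$$\gamma:=\frac1{(2\pi)^n}\int_{S_1}\eta\wedge\frac{(d\eta)^{n-1}}{(n-1)!}=\frac{\mathrm{vol}(S_1)}{2\pi^n}.$$
For $\psi\in C^\infty(S_1)$ let $Z_\psi$ be the (complex) vector field in $\ker\eta$ with $d\eta(X,Z_\psi)=X\psi$ for all $X\in\ker\eta$. The {\bf boundary Poisson bracket} is $\{\phi,\psi\}_\flat:=Z_\phi\psi$. By \eqref{eta},
\begin{equation}\label{bracket}
\{\phi,\psi\}_\flat=\frac12\sum_{\alpha\in\Phi}(\phi_{x_\alpha}\psi_{y_\alpha}-\phi_{y_\alpha}\psi_{x_\alpha})=i\big(\Pi(\phi,\psi)-\Pi(\psi,\phi)\big).
\end{equation}

\begin{lemma}\label{weyl}
We have $\dim\PL_m\sim\gamma m^{n-1}$. Hence $l\,\mu_l((\Lambda+1)^{-n})\to\gamma/n$.
\end{lemma}
\begin{proof}
Schur orthogonality and \eqref{tensor} give
$$\frac1{\dim\PL_m}=\int_{S_1}|\ip{e_m^c}{e_m^z}|^2dz=\int_{S_1}|(z|c)|^{2m}dz.$$
On $S_1$ we have $1-|(z|c)|^2=\|z-(z|c)c\|^2$. So \eqref{laplace} applies with $F=\Tl c$, $\kappa=n-1$ and $Q(v)=\|v\|^2$. The integral is therefore asymptotic to $2\pi(\pi/m)^{n-1}/\mathrm{vol}(S_1)$. It follows that the number of eigenvalues $\le m$ of $\Lambda$ is asymptotic to $\gamma m^n/n$, which is the second assertion.
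\end{proof}

\begin{theorem}\label{macaev}
Let $f,g\in C^\infty(S)$. Then
\begin{equation}\label{bound}
\|[S_f,S_g](\Lambda+1)\|\le C\|f\|_N\|g\|_N.
\end{equation}
In particular, $[S_f,S_g]\in\LL^{n,\infty}$.
\end{theorem}
\begin{proof}
First let $f,g$ have degrees $j,j'$. For $m>2(|j|+|j'|)$, Proposition \ref{product} and \eqref{bracket} give
\begin{equation}\label{comm}
\sigma_m([S_f,S_g])=\frac1{im}\{\hat f,\hat g\}_\flat+O(m^{-2}).
\end{equation}
So $(m+1)\|[S_f,S_g]P_m\|\le C\|f\|_N\|g\|_N$ by Proposition \ref{norm}. For the remaining $m$ this inequality follows directly from \eqref{absorb}. Orthogonality of the ranges yields \eqref{bound}. In general, expand $f$ and $g$ in Fourier series under $\Tl$. The components $f_j$ satisfy $\sum_j\|f_j\|_N\le C\|f\|_{N+2}$ by \eqref{absorb}, so the estimates can be summed. The last assertion follows from Lemma \ref{weyl}.
\end{proof}

\begin{theorem}\label{trace}
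Let $f_1,g_1,\ldots,f_n,g_n\in C^\infty(S)$. Then $T:=[S_{f_1},S_{g_1}]\cdots[S_{f_n},S_{g_n}]$ belongs to $\LL^{1,\infty}$, and for every Dixmier trace
$$\tr_\omega T=C_D\int_{S_1}\prod_{t=1}^n\{\hat f_t,\hat g_t\}_\flat\,dc,\qquad
C_D=\frac\gamma{i^nn}=\frac1{(2\pi i)^n}\int_{S_1}\eta\wedge\frac{(d\eta)^{n-1}}{n!}.$$
\end{theorem}
\begin{proof}
Put $W_t=[S_{f_t},S_{g_t}]$ and $h_t=\frac1i\{\hat f_t,\hat g_t\}_\flat$. The inequality $\mu_{nl+1}(T)\le\prod_t\mu_{l+1}(W_t)$, together with \eqref{bound} and Lemma \ref{weyl}, gives
$$\sup_ll\,\mu_l(T)\le C\prod_t\|f_t\|_N\|g_t\|_N.$$
Thus $T\in\LL^{1,\infty}$, and both sides of the formula are continuous multilinear forms on $C^\infty(S)$. By density we may assume that each symbol is a polynomial in $z,\bar z$ having a degree. Both forms are $\Tl$-invariant, so they vanish unless the degrees add up to $0$. We assume this from now on.

Let $j_t$ be the degree of $W_t$. By \eqref{bound}, the operators $W_t$ and
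$$[E_\alpha,W_t]=[S_{E_\alpha f_t},S_{g_t}]+[S_{f_t},S_{E_\alpha g_t}]$$
have norm at most $\mathrm{const}/m$ on $\PL_m$. Hence \eqref{eigen} and \eqref{comm} show that
$$\|mW_te_m^c-h_t(c)\,e_{m+j_t}^c\|\to0\qquad(m\to\infty),$$
uniformly in $c$. Applying the $n$ factors in turn, we find that $m^n\sigma_m(T)\to h_1\cdots h_n$ uniformly.

The operators $kTk^{-1}$ span a finite-dimensional space. So $T$ has the same Dixmier trace as its average $T^\natural=\int_KkTk^{-1}dk$. By Schur's lemma, $T^\natural$ acts on $\PL_m$ as the scalar $\int_{S_1}\sigma_m(T)\,dc$. Therefore
$$T^\natural=\Big(\int_{S_1}h_1\cdots h_n\,dc+Y\Big)(\Lambda+1)^{-n}$$
with $Y$ compact. By Lemma \ref{weyl}, we have $\tr_\omega(\Lambda+1)^{-n}=\gamma/n$ and $l\,\mu_l(Y(\Lambda+1)^{-n})\to0$. This proves the formula.
\end{proof}

The constant has a closed form which needs no case distinction.

\begin{proposition}\label{constant}
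We have $\displaystyle\gamma=\frac{\Gamma(a/2)}{\Gamma(d/r)\,\Gamma(ra/2)}$.
\end{proposition}
\begin{proof}
Let $(x)_m=\Gamma(x+m)/\Gamma(x)$ and $\rho=d/r=1+\frac a2(r-1)+b$. For the partition $(m,0,\ldots,0)$, the dimension formula of \cite[Lemmas 2.6 and 2.7]{U1} reads
$$\dim\PL_m=\frac{(\rho)_m}{(\rho-b)_m}\prod_{t=1}^{r-1}\frac{(1+\frac a2t)_m\,(\frac a2(t+1))_m}{(1+\frac a2(t-1))_m\,(\frac a2t)_m}
=\frac{(\rho)_m\,(ra/2)_m}{m!\,(a/2)_m}.$$
Now use $(x)_m\sim m!\,m^{x-1}/\Gamma(x)$ and Lemma \ref{weyl}.
\end{proof}

For the six Cartan types we obtain the following values.
\begin{center}
\renewcommand\arraystretch{1.25}
\begin{tabular}{|c|c|c|}
\hline
type & $Z$ & $\gamma$\\ \hline
(I) & $r\times(r+b)$ matrices & $1/((r-1)!\,(r+b-1)!)$\\ \hline
(II) & skew $l\times l$ matrices & $1/((l-1)!\,(l-2)!)$\\ \hline
(III) & symmetric $r\times r$ matrices & $2^{r-1}/(r-1)!$\\ \hline
(IV) & spin factor of dimension $d$ & $2/(d-2)!$\\ \hline
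(V) & exceptional, $d=16$ & $12/10!$\\ \hline
(VI) & exceptional, $d=27$ & $78/16!$\\ \hline
\end{tabular}
\end{center}
These agree with \cite[Proposition 5.12]{UW}, except in type (III), where the value given there lacks the factor $2^{r-1}$. The factor can be checked directly. In type (III), restriction to the matrices $\xi\xi^{\top}$ identifies $\PL_m$ with the forms of degree $2m$ in $r$ variables, whose dimension is asymptotic to $(2m)^{r-1}/(r-1)!$.

\end{document}
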